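\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\medskip\par\noindent{\it Proof.\/}\quad}
\newcommand{\qed}{{\it Q.E.D.\/}\bigskip\par}
\newcommand{\rd}{\partial}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\PI}{\mathrm{P_I}}
\newcommand{\PII}{\mathrm{P_{II}}}
\newcommand{\PIII}{\mathrm{P_{III}}}
\newcommand{\PIV}{\mathrm{P_{IV}}}
\newcommand{\PV}{\mathrm{P_V}}
\newcommand{\PVI}{\mathrm{P_{VI}}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Painlev\'e-Calogero Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki showed that the six Painlev\'e systems, and their
multi-component versions, are canonically equivalent to non-autonomous
systems of Calogero-Inozemtsev type. We give a short proof. One
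calculation, common to all six types, reduces the theorem to an
inviscid Burgers equation for an explicit function. For the sixth
type this equation is read off from four residues, whose squares give
the coupling constants. For the other five it is elementary. No theta
function, Picard-Fuchs equation or degeneration is used, and Manin's
formula for $dt/d\tau$ is proved along the way.
\end{abstract}

\section{Introduction}

We take the six Painlev\'e equations in the following form, where a
subscript $t$ means $d/dt$:
\begin{align*}
(\PVI)\quad \lambda_{tt}
 &= \frac12\Bigl(\frac1\lambda+\frac1{\lambda-1}+\frac1{\lambda-t}\Bigr)\lambda_t^2
   -\Bigl(\frac1t+\frac1{t-1}+\frac1{\lambda-t}\Bigr)\lambda_t\\
 &\quad+\frac{\lambda(\lambda-1)(\lambda-t)}{t^2(t-1)^2}
   \Bigl(\alpha+\frac{\beta t}{\lambda^2}+\frac{\gamma(t-1)}{(\lambda-1)^2}
   +\frac{\delta t(t-1)}{(\lambda-t)^2}\Bigr),\\
(\PV)\quad \lambda_{tt}
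 &= \Bigl(\frac1{2\lambda}+\frac1{\lambda-1}\Bigr)\lambda_t^2-\frac{\lambda_t}{t}
   +\frac{(\lambda-1)^2}{t^2}\Bigl(\alpha\lambda+\frac\beta\lambda\Bigr)
   +\frac{\gamma\lambda}{t}+\frac{\delta\lambda(\lambda+1)}{\lambda-1},\\
(\PIV)\quad \lambda_{tt}
 &= \frac{\lambda_t^2}{2\lambda}+\frac32\lambda^3+4t\lambda^2
   +2(t^2-\alpha)\lambda+\frac\beta\lambda,\\
(\PIII)\quad \lambda_{tt}
 &= \frac{\lambda_t^2}{\lambda}-\frac{\lambda_t}{t}
   +\frac{\alpha\lambda^2+\gamma\lambda^3}{4t^2}
   +\frac{\beta}{4t}+\frac{\delta}{4\lambda},\\
(\PII)\quad \lambda_{tt} &= 2\lambda^3+t\lambda+\alpha,\\
(\PI)\quad \lambda_{tt} &= 6\lambda^2+t .
\end{align*}

Building on work of Fuchs \cite{Fuchs} and Painlev\'e \cite{Painleve},
Manin \cite{Manin} turned $\PVI$ into Newton's equation for a particle
on a torus whose modulus $\tau$ serves as time. Levin and Olshanetsky
\cite{LO} recognized the potential as that of Inozemtsev's rank one
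model \cite{Inozemtsev}, and gave the correspondence its name.

Takasaki \cite{Takasaki} proved the general theorem. For each of the
six types and any number of particles, an explicit time-dependent
canonical transformation connects a system of Calogero type with a
multi-component version of Okamoto's Hamiltonian system
\cite{Okamoto}. The hard case is $\PVI$. His proof of it quotes
Manin's formula for $d\tau/dt$, which rests in \cite{Manin} on a
modular argument and a theta function calculation. It then uses four
lemmas and the heat equation to transform the Hamiltonian. Finally it
identifies the potential by partial fractions and the half period
formulas for $\wp$.

Zabrodin and Zotov \cite{ZZ} extended the correspondence to the
associated linear problems, and Bertola, Cafasso and Rubtsov \cite{BCR}
found Lax pairs for the many-particle systems. Both papers take the
classical transformation from \cite{Takasaki}. Chen, Kuo and Lin
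\cite{CKL} reached Manin's equation by another route, the
isomonodromic deformation of a generalized Lam\'e equation.

Our purpose is to prove Takasaki's theorem with less. Write the curve
$\mu=0$ of Okamoto's phase space as $p=-w(q,T)$ in the Calogero
variables, $T$ being the new time. We shall see that the theorem
amounts to a formula for $w_T-ww_q$. For $\PVI$ this expression is an
elliptic function of $q$, and its principal parts depend only on the
four residues of $w$. Liouville's theorem therefore delivers the whole
potential at once. This argument and one contour integral replace all
the steps listed above. We need only textbook properties of $\wp$
\cite[Chapter XX]{WW}.

Several ingredients come from earlier work. The transformations, and
the use of the addition formula for the two-body terms, are Takasaki's.
So is the study of the quasi-periods and poles of the function called
$v$ below \cite[Appendix A]{Takasaki}; we prove again what we need of
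it. Manin noted that the lattice acts by Galilean transformations, and
that the four force terms are distinguished by constant residues
\cite[\S\S1.5, 2.3]{Manin}. Our identity for $w$ is a classical
counterpart of the known non-stationary Heun equation for a product of
powers of theta functions; see Langmann and Takemura \cite{LT}. A
uniform treatment of the Painlev\'e Hamiltonians, for a different
purpose, is given in \cite{DIL}. What we add is the reduction of the
theorem to this one identity, and its direct proof by residues.

Section 2 sets out the two sides of the correspondence. Section 3
proves the theorem for one particle, and Section 4 for any number.
Section 5 contains some comments. The Appendix records the places where
our formulas correct those printed in \cite{Takasaki}.

\section{Two sides of correspondence}

\subsection{Painlev\'e side}

Okamoto's polynomial Hamiltonians all have the shape
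\[
  h(\lambda,\mu,t)=A(\lambda,t)\,\mu\,\bigl(\mu-b(\lambda,t)\bigr)+C(\lambda,t),
\]
with the following coefficients:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 & A & b & C\\ \hline
\PVI & \dfrac{\lambda(\lambda-1)(\lambda-t)}{t(t-1)}
 & \dfrac{\kappa_0}{\lambda}+\dfrac{\kappa_1}{\lambda-1}+\dfrac{\theta-1}{\lambda-t}
 & \dfrac{\kappa(\lambda-t)}{t(t-1)}\\
\PV & \dfrac{\lambda(\lambda-1)^2}{t}
 & \dfrac{\kappa_0}{\lambda}+\dfrac{\theta_1}{\lambda-1}-\dfrac{\eta_1t}{(\lambda-1)^2}
 & \dfrac{\kappa(\lambda-1)}{t}\\
\PIV & 2\lambda & \dfrac\lambda2+t+\dfrac{\kappa_0}{\lambda} & \theta_\infty\lambda\\
\PIII & \dfrac{\lambda^2}{t}
 & \eta_\infty+\dfrac{\theta_0}{\lambda}-\dfrac{\eta_0t}{\lambda^2}
 & \dfrac{\eta_\infty(\theta_0+\theta_\infty)\lambda}{2t}\\
\PII & 1/2 & 2\lambda^2+t & -(\alpha+\frac12)\lambda\\
\PI & 1/2 & 0 & -2\lambda^3-t\lambda
\end{array}
\]
The constants are arbitrary complex numbers. We put
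\begin{align*}
(\PVI)\quad&\alpha=\tfrac12(\kappa_0+\kappa_1+\theta-1)^2-2\kappa,\quad
 \beta=-\tfrac12\kappa_0^2,\quad \gamma=\tfrac12\kappa_1^2,\quad
 \delta=\tfrac12(1-\theta^2),\\
(\PV)\quad&\alpha=\tfrac12(\kappa_0+\theta_1)^2-2\kappa,\quad
 \beta=-\tfrac12\kappa_0^2,\quad \gamma=\eta_1(\theta_1+1),\quad
 \delta=-\tfrac12\eta_1^2,\\
(\PIV)\quad&\alpha=2\theta_\infty-\kappa_0+1,\quad \beta=-2\kappa_0^2,\\
(\PIII)\quad&\alpha=-4\eta_\infty\theta_\infty,\quad \beta=4\eta_0(\theta_0+1),\quad
 \gamma=4\eta_\infty^2,\quad \delta=-4\eta_0^2 .
\end{align*}
Elimination of $\mu$ from $d\lambda/dt=\rd h/\rd\mu$,
$d\mu/dt=-\rd h/\rd\lambda$ gives the Painlev\'e equation with these
parameters \cite{Okamoto}. We use this standard fact only in
Corollary \ref{cor}.

\subsection{Calogero side}

From now on a dot means $d/dT$. For a function of a position variable
and $T$, a prime is the partial derivative in the position, and a
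subscript $T$ is the partial derivative in $T$, including the
dependence through $t=t(T)$. We write $X\equiv Y$ if $X-Y$ depends on
$T$ alone.

For $\PVI$, let $\wp$ have the periods $1$ and $\tau=2\pi iT$, where
$\mathrm{Im}\,\tau>0$. Set
\[
 (\omega_0,\omega_1,\omega_2,\omega_3)
 =\Bigl(0,\frac12,-\frac{1+\tau}{2},\frac\tau2\Bigr),\qquad
 e_n=\wp(\omega_n)\ \ (n=1,2,3),\qquad E=e_2-e_1 .
\]
Each type has a function $f(q,T)$, a change of time $t(T)$ and a
constant $c$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & \PVI & \PV & \PIV & \PIII & \PII,\ \PI\\ \hline
f & (\wp(q)-e_1)/E & \coth^2(q/2) & q^2/4 & e^q & q\\
t & (e_3-e_1)/E & e^T & T & e^T & T\\
c & 1 & 1/2 & 1/4 & 1/2 & 1
\end{array}
\]
The Hamiltonian is $p^2/2+V(q,T)$, where
\begin{align*}
(\PVI)\quad V&=-\sum_{n=0}^3\alpha_n\wp(q+\omega_n),\qquad
 (\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(\alpha,-\beta,\gamma,\tfrac12-\delta),\\
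(\PV)\quad V&=-\frac{\alpha}{\sinh^2(q/2)}-\frac{\beta}{\cosh^2(q/2)}
 +\frac{\gamma t}{2}\cosh q+\frac{\delta t^2}{8}\cosh 2q,\\
(\PIV)\quad V&=-\frac{q^6}{128}-\frac{tq^4}{8}-\frac{(t^2-\alpha)q^2}{2}
 +\frac{4\beta}{q^2},\\
(\PIII)\quad V&=-\frac\alpha4e^q+\frac{\beta t}{4}e^{-q}
 -\frac\gamma8e^{2q}+\frac{\delta t^2}{8}e^{-2q},\\
(\PII)\quad V&=-\frac12\Bigl(q^2+\frac t2\Bigr)^2-\alpha q,\\
(\PI)\quad V&=-2q^3-tq .
\end{align*}

\section{Canonical transformations}

\subsection{Statement of correspondence}

Takasaki's six transformations can be written as one:
\begin{equation}\label{eq:map}
 \lambda=f(q,T),\qquad
 \mu=\frac{c}{f'}\Bigl(p+\frac{f_T}{f'}\Bigr)+\frac12\,b(\lambda,t),\qquad
 t=t(T).
\end{equation}
We work on the set where $f$ is finite and $f'\ne0$. As in
\cite{Takasaki}, where the primitives contain logarithms, an ``exact
form'' may have a multivalued primitive. It is thus the same as a
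closed form.

\begin{theorem}[Takasaki]\label{th:one}
For each of the six types and all values of the constants,
\eqref{eq:map} is a canonical transformation:
\begin{equation}\label{eq:one}
 \mu\,d\lambda-h\,dt
 =c\Bigl(p\,dq-\bigl(\tfrac12p^2+V\bigr)dT\Bigr)+\text{\rm exact form}.
\end{equation}
It is locally invertible and identifies the solutions of the two
Hamiltonian systems.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Reduction to Burgers equation}

Regard $A$, $b$, $C$ as functions of $(q,T)$ through $\lambda=f$, and
define
\[
 v=\frac{f_T}{f'},\qquad w=v+\frac{f'b}{2c},\qquad R=\frac{\dot t\,C}{c}.
\]

\begin{lemma}\label{lem}
The conclusions of Theorem \ref{th:one} hold provided that
\begin{align}
 (f')^2&=2cA\,\dot t, \label{eq:kin}\\
 w_T-ww'&=(V-R)'. \label{eq:burgers}
\end{align}
\end{lemma}

\proof
By \eqref{eq:map},
\[
 d\lambda=f'\,(dq+v\,dT),\qquad \mu=\frac{c}{f'}(p+w),\qquad
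 \mu-b=\frac{c}{f'}(p-w+2v).
\]
With \eqref{eq:kin} this gives
\[
 \mu\,d\lambda=c(p+w)(dq+v\,dT),\qquad
 h\,dt=c\Bigl(\frac{p^2-w^2}{2}+(p+w)v+R\Bigr)dT .
\]
The terms containing $v$ cancel in the difference, so that
\[
 \mu\,d\lambda-h\,dt
 =c\Bigl(p\,dq-\bigl(\tfrac12p^2+V\bigr)dT\Bigr)
 +c\Bigl(w\,dq+\bigl(\tfrac12w^2+V-R\bigr)dT\Bigr).
\]
The last form is closed exactly when \eqref{eq:burgers} holds. This
proves \eqref{eq:one}.

Since $f'\neq0$, \eqref{eq:kin} shows that $\dot t\ne0$. Hence
\eqref{eq:map} can be solved locally for $T$, then $q$, then $p$. The
solution curves of the system with Hamiltonian $h$ are the integral
curves of the kernel of $d(\mu\,d\lambda-h\,dt)$, and likewise on the
Calogero side. By \eqref{eq:one} the two kernels correspond.
\qed

\subsection{Proof for $\PVI$}

Recall that $\wp$ is even, that $\wp(q)=q^{-2}+O(q^2)$, and that
$(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$ with distinct $e_n$. Modulo
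periods, the only pole of $\wp$ is $\omega_0$, and the zeros of $\wp'$
are $\omega_1,\omega_2,\omega_3$, all simple. Thus $t\ne0,1$,
\begin{equation}\label{eq:cubic}
 (f')^2=4E\,f(f-1)(f-t),
\end{equation}
and $v$, $w$ and $D:=w_T-ww'$ can have poles only at the $\omega_n$
modulo periods.

\paragraph{Step 1: a moving origin.}
Let $\omega=k+m\tau$ with fixed $k,m\in\frac12\mathbb{Z}$, so that
$\dot\omega=2\pi im$ is constant. Put
\[
 F(x,T)=f(x+\omega,T),\qquad W=\frac{F_T}{F'}+\frac12F'\,b(F,t).
\]
The chain rule gives
\begin{equation}\label{eq:shift}
 \frac{F_T}{F'}=v(x+\omega,T)+\dot\omega,\qquad W=w(x+\omega,T)+\dot\omega .
\end{equation}
Since $\ddot\omega=0$, it follows that
\begin{equation}\label{eq:galilei}
 W_T-WW'=(w_T+\dot\omega w')-(w+\dot\omega)w'=D(x+\omega,T).
\end{equation}
If $\omega$ is a period, then $F=f$ and $W=w$. Therefore $D$ is an
elliptic function of $q$, and
\begin{equation}\label{eq:quasi}
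 v(q+1)=v(q),\qquad v(q+\tau)=v(q)-2\pi i .
\end{equation}

\paragraph{Step 2: the residue of $v$.}
If $\omega=\omega_n$, then $F$ is even in $x$, and
\begin{equation}\label{eq:local}
 F=x^{-2}u_0,\qquad x^2u_1,\qquad 1+x^2u_2,\qquad t+x^2u_3
\end{equation}
for $n=0,1,2,3$ respectively. Here $u_n(x,T)$ is even in $x$, and is
holomorphic and nonzero near $x=0$. The coefficient of $x^2$ in
\eqref{eq:cubic} gives $u_3(0,T)=Et(t-1)$. Consequently
\[
 \frac{F_T}{F'}=O(x)\quad(n=0,1,2),\qquad
 \frac{F_T}{F'}=\frac{\rho}{x}+O(x)\quad(n=3),\qquad
 \rho=\frac{\dot t}{2Et(t-1)} .
\]
By \eqref{eq:shift}, the sum of the residues of $v$ in a period
parallelogram is $\rho$. By \eqref{eq:quasi}, the integral of $v$
around such a parallelogram, with a generic corner $a$, is
$\int_a^{a+1}\bigl(v(q)-v(q+\tau)\bigr)dq=2\pi i$. Hence $\rho=1$, that
is,
\begin{equation}\label{eq:manin}
 \dot t=2Et(t-1).
\end{equation}
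This is Manin's formula. Together with \eqref{eq:cubic} it proves
\eqref{eq:kin}.

\paragraph{Step 3: the residues of $w$.}
Keep $\omega=\omega_n$. The function
\[
 W=\frac{F_T}{F'}+\frac{\kappa_0}{2}\,\frac{F'}{F}
  +\frac{\kappa_1}{2}\,\frac{F'}{F-1}+\frac{\theta-1}{2}\,\frac{F'}{F-t}
\]
is odd in $x$. From \eqref{eq:local} and $\rho=1$ we read off
\[
 W=\frac{r_n}{x}+O(x),\qquad
 (r_0,r_1,r_2,r_3)=(1-\kappa_0-\kappa_1-\theta,\ \kappa_0,\ \kappa_1,\ \theta).
\]
As $r_n$ is constant, $W_T=O(x)$. As $W^2-r_n^2/x^2$ is even and
holomorphic, $WW'=-r_n^2/x^3+O(x)$. So \eqref{eq:galilei} yields
\[
 D(x+\omega_n,T)=\frac{r_n^2}{x^3}+O(x)\qquad(n=0,1,2,3).
\]
The elliptic function $-\frac12\sum_nr_n^2\wp'(q+\omega_n)$ has the same
four expansions. Its difference from $D$ has no poles and vanishes at
$q=0$. By Liouville's theorem,
\begin{equation}\label{eq:key}
 w_T-ww'=-\frac12\sum_{n=0}^3r_n^2\,\wp'(q+\omega_n).
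\end{equation}
Finally $R=2\kappa(\wp(q)-e_3)$ by \eqref{eq:manin}, while
$\alpha_0+2\kappa=r_0^2/2$ and $\alpha_n=r_n^2/2$ for $n=1,2,3$. The
right side of \eqref{eq:key} is therefore $(V-R)'$, which proves
\eqref{eq:burgers}.

\subsection{Proof for the other five equations}

Here $v=0$. For $\PV$, $\PIV$, $\PIII$, $\PII$, $\PI$, both sides of
\eqref{eq:kin} equal $\lambda(\lambda-1)^2$, $\lambda$, $\lambda^2$,
$1$, $1$ respectively. Equation \eqref{eq:burgers} says that $G'=w_T$,
where $G=\frac12w^2+V-R$. To check it we square $w=f'b/(2c)$.

\medskip\noindent($\PV$) We have $R=2\kappa/\sinh^2(q/2)$ and
\begin{align*}
 w&=\kappa_0\tanh\frac q2-(\kappa_0+\theta_1)\coth\frac q2
   +\frac{\eta_1t}{2}\sinh q,\\
 \frac{w^2}{2}&\equiv\frac{(\kappa_0+\theta_1)^2}{2\sinh^2(q/2)}
   -\frac{\kappa_0^2}{2\cosh^2(q/2)}
   -\frac{\eta_1\theta_1t}{2}\cosh q+\frac{\eta_1^2t^2}{16}\cosh2q .
\end{align*}
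Thus $G\equiv\frac12\eta_1t\cosh q$, and $w_T=\frac12\eta_1t\sinh q$.

\medskip\noindent($\PIV$) We have $R=\theta_\infty q^2$ and
\[
 w=\frac{q^3}{8}+tq+\frac{4\kappa_0}{q},\qquad
 \frac{w^2}{2}\equiv\frac{q^6}{128}+\frac{tq^4}{8}
   +\frac{(t^2+\kappa_0)q^2}{2}+\frac{8\kappa_0^2}{q^2}.
\]
Thus $G\equiv q^2/2$, and $w_T=q$.

\medskip\noindent($\PIII$) We have
$R=\eta_\infty(\theta_0+\theta_\infty)e^q$ and
\[
 w=\eta_\infty e^q+\theta_0-\eta_0te^{-q},\qquad
 \frac{w^2}{2}\equiv\theta_0\eta_\infty e^q-\theta_0\eta_0te^{-q}
   +\frac{\eta_\infty^2}{2}e^{2q}+\frac{\eta_0^2t^2}{2}e^{-2q}.
\]
Thus $G\equiv\eta_0te^{-q}$, and $w_T=-\eta_0te^{-q}$.

\medskip\noindent($\PII$) We have $R=-(\alpha+\frac12)q$ and
$w=q^2+t/2$. Thus $G=q/2$, and $w_T=1/2$.

\medskip\noindent($\PI$) We have $R=V$ and $w=0$. Thus $G=0$.

\medskip
In every case $G'=w_T$. By Lemma \ref{lem}, Theorem \ref{th:one} is
proved.
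\qed

\subsection{Second order equations}

\begin{corollary}\label{cor}
For all $\alpha,\beta,\gamma,\delta$, the substitution
$\lambda=f(q,T)$, $t=t(T)$ turns each Painlev\'e equation into
$\ddot q=-V'$.
\end{corollary}

\proof
The substitution gives an equation $\ddot q=\Phi(q,\dot q,T)$ in which
$\Phi$ depends continuously on $\alpha,\beta,\gamma,\delta$. If these
parameters come from a polynomial Hamiltonian, Theorem \ref{th:one}
shows that $\Phi=-V'$. All values arise in this way, except some with
$\gamma\delta=0$ for $\PV$ and $\PIII$. Those follow by continuity.
\qed

\section{Multi-component systems}

For $\ell\ge1$ particles and any coupling constant $g$, consider
\begin{align*}
 \calH&=\sum_{j=1}^\ell\Bigl(\frac{p_j^2}{2}+V(q_j,T)\Bigr)
        +g^2\sum_{j\ne k}U(q_j,q_k),\\
 H&=\sum_{j=1}^\ell h(\lambda_j,\mu_j,t)+g^2\sum_{j\ne k}K(\lambda_j,\lambda_k),
\end{align*}
on the set where the $\lambda_j=f(q_j,T)$ are distinct. With
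$P(\lambda)=\lambda(\lambda-1)(\lambda-t)$, the two-body terms are as
follows:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 & U(q,s) & K(\lambda,\nu)\\ \hline
\PVI & \wp(q-s)+\wp(q+s)
 & \dfrac{1}{t(t-1)}\Bigl(\dfrac{P(\lambda)+P(\nu)}{(\lambda-\nu)^2}-\lambda-\nu\Bigr)\\
\PV & \dfrac{1}{\sinh^2\frac{q-s}{2}}+\dfrac{1}{\sinh^2\frac{q+s}{2}}
 & \dfrac{(\lambda-1)(\nu-1)(\lambda+\nu)}{t(\lambda-\nu)^2}\\
\PIV & \dfrac1{(q-s)^2}+\dfrac1{(q+s)^2}
 & \dfrac{\lambda+\nu}{8(\lambda-\nu)^2}\\
\PIII & \dfrac{1}{\sinh^2\frac{q-s}{2}}
 & \dfrac{2\lambda\nu}{t(\lambda-\nu)^2}\\
\PII,\ \PI & \dfrac1{(q-s)^2} & \dfrac1{(\lambda-\nu)^2}
\end{array}
\]
For $\PVI$, $\PV$ and $\PIV$, the Hamiltonian $\calH$ is the
non-autonomous form of Inozemtsev's elliptic, hyperbolic and rational
model respectively.

\begin{theorem}[Takasaki]\label{th:many}
For each of the six types, apply \eqref{eq:map} to every pair
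$(q_j,p_j)$. Then
\[
 \sum_{j=1}^\ell\mu_j\,d\lambda_j-H\,dt
 =c\Bigl(\sum_{j=1}^\ell p_j\,dq_j-\calH\,dT\Bigr)+\text{\rm exact form}.
\]
The transformation is locally invertible. It maps the system with
Hamiltonian $\calH$ and time $T$ to the system with Hamiltonian $H$
and time $t$.
\end{theorem}

\proof
Sum \eqref{eq:one} over $j$. A function of $T$ times $dT$ is closed, so
the identity follows once we know that
$cU(q,s)\equiv\dot t\,K(\lambda,\nu)$ for $\lambda=f(q,T)$ and
$\nu=f(s,T)$.

For $\PVI$, the addition formula for $\wp$, followed by
\eqref{eq:cubic} and \eqref{eq:manin}, gives
\[
 U=\frac{\wp'(q)^2+\wp'(s)^2}{2(\wp(q)-\wp(s))^2}-2\wp(q)-2\wp(s)
  =\dot t\,K-4e_1 .
\]
For $\PV$ and $\PIV$, note that if $X^2=\lambda$ and $Y^2=\nu$, then
\[
 Z:=\frac1{(X-Y)^2}+\frac1{(X+Y)^2}=\frac{2(\lambda+\nu)}{(\lambda-\nu)^2}.
\]
For $\PV$ take $X=\coth(q/2)$ and $Y=\coth(s/2)$. Since
$\sinh\frac{q\pm s}{2}=(Y\pm X)\sinh\frac q2\sinh\frac s2$, we get
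$U=(\lambda-1)(\nu-1)Z=2tK$. For $\PIV$ take $X=q/2$ and $Y=s/2$, so
that $U=Z/4=4K$. For $\PIII$ we have
$U=4\lambda\nu/(\lambda-\nu)^2=2tK$. For $\PII$ and $\PI$ we have $U=K$.

The remaining assertions follow as in the last paragraph of the proof
of Lemma \ref{lem}.
\qed

\section{Concluding remarks}

Theorems \ref{th:one} and \ref{th:many} and Corollary \ref{cor} contain
Theorems 1--8 of \cite{Takasaki}, with the corrections listed in the
Appendix. They also contain the four multi-component correspondences
stated without proof in Section 5.5 of that paper. The degeneration
limits by which the lower models were found are not needed for the
proof, and we have not rederived them.

The argument also explains the relations between the parameters of
$\PVI$. Apart from the term $2\kappa$, which comes from $C$, the
coupling constants are half the squares of the residues of $w$. The
constant $\theta-1$ in Okamoto's Hamiltonian becomes $\theta$ because
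$t$ is the only branch point that moves, and its motion contributes the
residue $\rho=1$. The same equation $\rho=1$ is Manin's formula.

Finally, if $\kappa=0$, the curve $\mu=0$ is invariant and carries the
familiar Riccati solutions of $\PVI$. On the Calogero side these are
the solutions of $\dot q=-w$. Their acceleration is $-(w_T-ww')$, so
\eqref{eq:key} says just that they obey Manin's equation.

\appendix
\section{Comparison with the original formulas}

We refer to the arXiv text of \cite{Takasaki}. Its $g_4$ is our $g$,
and in the elliptic model its $g_n^2$ is our $-\alpha_n$ for
$n=0,1,2,3$. Three of its formulas must be adjusted for the statements
to hold as written.

\begin{enumerate}
\item In the opening list of equations, the $\delta$-term of $\PIII$
has an extra factor $1/4$. Our normalization is the one used in the
calculations of that paper.

\item The proof of Theorem 7 uses
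$(\wp')^2=\frac14E^3P(\lambda)$ in place of $4E^3P(\lambda)$. As a
result the first term of $K$ appears there divided by $16$. Up to a
function of $t$, the printed Hamiltonian is our $H$ with $g^2=g_4^2/16$
and with $\kappa$ replaced by $\kappa-\frac{15}{8}(\ell-1)g_4^2$. So it
too is covered by Theorem \ref{th:many}. Our $K$ has the same form as
the interaction obtained by Hamiltonian reduction in \cite[\S3.1]{BCR}.

\item In the multi-component $\PIV$ Hamiltonian, $2\lambda_j^2$,
$\kappa_0/\lambda$ and $\theta_0$ should read $2\lambda_j$,
$\kappa_0/\lambda_j$ and $\theta_\infty$, as in the case $\ell=1$. The
printed two-body term corresponds to $g^2=4g_4^2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Fuchs}
R. Fuchs, \"Uber lineare homogene Differentialgleichungen zweiter
Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren
Stellen, Math. Ann. {\bf 63} (1907), 301--321.

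\bibitem{Painleve}
P. Painlev\'e, Sur les \'equations diff\'erentielles du second ordre
\`a points critiques fixes, C. R. Acad. Sci. Paris {\bf 143} (1906),
1111--1117.

\bibitem{Manin}
Yu. I. Manin, Sixth Painlev\'e equation, universal elliptic curve, and
mirror of $\mathbf{P}^2$, Amer. Math. Soc. Transl. (2) {\bf 186}
(1998), 131--151; alg-geom/9605010.

\bibitem{LO}
A. Levin and M. Olshanetsky, Painlev\'e-Calogero correspondence,
alg-geom/9706010.

\bibitem{Inozemtsev}
V. I. Inozemtsev, Lax representation with spectral parameter on a torus
for integrable particle systems, Lett. Math. Phys. {\bf 17} (1989),
11--17.

\bibitem{Takasaki}
K. Takasaki, Painlev\'e-Calogero correspondence revisited,
J. Math. Phys. {\bf 42} (2001), 1443--1473; math/0004118.

\bibitem{Okamoto}
K. Okamoto, Isomonodromic deformation and Painlev\'e equations, and the
Garnier system, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 33}
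(1986), 575--618.

\bibitem{ZZ}
A. Zabrodin and A. Zotov, Quantum Painlev\'e-Calogero correspondence,
arXiv:1107.5672.

\bibitem{BCR}
M. Bertola, M. Cafasso and V. Rubtsov, Noncommutative Painlev\'e
equations and systems of Calogero type, arXiv:1710.00736.

\bibitem{CKL}
Z. Chen, T.-J. Kuo and C.-S. Lin, Hamiltonian system for the elliptic
form of Painlev\'e VI equation, arXiv:1506.06545.

\bibitem{WW}
E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\bibitem{LT}
E. Langmann and K. Takemura, Source identity and kernel functions for
Inozemtsev-type systems, arXiv:1202.3544.

\bibitem{DIL}
J. Derezi\'nski, A. Ishkhanyan and A. Latosi\'nski, From Heun class
equations to Painlev\'e equations, SIGMA {\bf 17} (2021), 056;
arXiv:2007.05698.

\end{thebibliography}

\end{document}
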